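# Stability of the Multihump Modes of a Macroscopic Quantum Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the linear stability of the nonlinear Hermite–Gauss modes of a condensate in a parabolic trap. For attractive interaction we prove that the two-hump mode is stable *at every amplitude*, and that the mode of *any order* is stable when the nonlinearity is strong enough. We also prove the conjecture that all modes with two or more nodes are unstable at small amplitude, for either sign of the interaction.

---

Attractive condensates in elongated traps can form long-lived trains of bright solitons [1]. Their stationary counterparts were described by Kivshar, Alexander and Turitsyn [2], who followed the oscillator eigenfunctions into the nonlinear regime by perturbation theory and numerics. They found that the mode with $n$ nodes turns into $n+1$ solitons of alternating sign, and they left its stability as an open problem. Such a mode is a saddle point of the energy, so the usual argument for a ground state does not apply.

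Later work gave a partial answer. The one-node mode is stable near the linear limit [3,4], and computations indicate that it stays stable [5,6]. Zezyulin, Alfimov, Konotop and Pérez-García [4] found the small-amplitude modes with $2\le n\le6$ to be unstable, and conjectured the same for all $n\ge2$. Numerically, the attractive modes with $n=2,3$ regain stability at large particle number [4,5]. Trapped trains have also been modelled by a complex Toda chain [7], and rigorous multi-pulse theories exist for periodic potentials [8]. As far as we know, no excited attractive mode of the parabolic trap has been proved stable away from the linear limit. Two questions thus remain: *Which modes are stable at all amplitudes, and does strong attraction stabilise all the others?* In this paper we answer both.

We consider the dimensionless Gross–Pitaevskii equation
$$i\psi_t+\psi_{xx}-x^2\psi+\sigma|\psi|^2\psi=0,\tag{1}$$
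where $\sigma=+1$ means attraction and $\sigma=-1$ repulsion. A *mode of order $n$* is a solution $\psi=u(x)e^{-i\Omega t}$ in which $u$ is real, localised, even or odd, and has exactly $n$ zeros. Thus
$$u''+qu+\sigma u^3=0,\qquad q=\Omega-x^2.\tag{2}$$
Branches of modes bifurcate from the normalised Hermite–Gauss functions $\phi_n$ (see [9] for their global continuation):
$$u=\varepsilon\phi_n+O(\varepsilon^3),\qquad \Omega=\Omega_n-\sigma\varepsilon^2I+O(\varepsilon^4),\qquad \Omega_n=2n+1,\quad I=\int\phi_n^4 .\tag{3}$$
We do not need uniqueness of the modes.

A perturbation $(a+ib)e^{-i\Omega t}$ obeys $a_t=L_-b$, $b_t=-L_+a$. Its eigenfrequencies $\omega$ are determined by
$$L_+v=\omega w,\qquad L_-w=\omega v,\qquad L_\pm=-\partial_x^2-q-(2\pm1)\sigma u^2.\tag{4}$$
We use the standard facts that $u$ and the localised solutions of (4) are real analytic, and that they decay, with all derivatives, faster than $e^{-\gamma x^2}$ for any $\gamma<1/2$.

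Let $X=\{f:f',xf\in L^2\}$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ product. We call a mode *stable* if every linearised solution in $X\times X$ with $\langle a,u\rangle=0$ stays bounded for all times, up to the phase rotation $b\propto u$. All eigenfrequencies are then real. We call a real solution of (4) with $\omega>0$ *anomalous* if $\langle v,w\rangle<0$, i.e. if its energy is negative.

Our results are the following.

(I) *For every $n\ge2$ and $\sigma=\pm1$, the mode (3) is unstable for small $\varepsilon\neq0$. It has eigenfrequencies $\omega=4+O(\varepsilon^2)$ with $\operatorname{Im}\omega=\pm\Gamma_n\varepsilon^2+O(\varepsilon^4)$, where*
$$\Gamma_n=\left|\int\phi_n^2\phi_{n+2}\phi_{n-2}\right|\sqrt{\frac{2\Omega_n^2-27}{(\Omega_n^2-1)(\Omega_n^2-9)}}>0.\tag{5}$$

(II) *For $\sigma=+1$ and every $n\ge1$ there is $\Omega_n^*$ such that all modes of order $n$ with $\Omega<\Omega_n^*$ are stable. As $\Omega\to-\infty$, their anomalous frequencies satisfy*
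$$\omega_k^2=[4k(k+1)+o(1)]\ln|\Omega|,\qquad k=1,\dots,n.\tag{6}$$

(III) *For $\sigma=+1$, every mode of order one is stable. Its anomalous frequency satisfies*
$$4<\omega^2<\Omega^2-2+2u'(0)^2.\tag{7}$$

We prove them in this order. Auxiliary symbols are local to each proof.

We begin with *weak nonlinearity*, using the two-level reduction of [4]. In the variables $v\pm w$, problem (4) at $\varepsilon=0$ is self-adjoint. It has the double eigenvalue $\omega=4$, with eigenvectors $(\phi_{n+2},0)$ and $(0,\phi_{n-2})$. The perturbation is bounded, and the first-order shifts are the eigenvalues of
$$\sigma\varepsilon^2I\begin{pmatrix}1-2V_+&-V_0\\ V_0&2V_--1\end{pmatrix},\qquad V_\pm=\frac1I\int\phi_n^2\phi_{n\pm2}^2,\quad V_0=\frac1I\int\phi_n^2\phi_{n+2}\phi_{n-2}.\tag{8}$$
They are non-real exactly when $(V_++V_--1)^2<V_0^2$.

To compare these integrals, write $\phi=\phi_n$, $\Omega=\Omega_n$ and $\mu_k=I^{-1}\int x^k\phi^4$. Integrating $(f\phi^3\phi')'$ for a polynomial $f$ gives
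$$3\int f\phi^2\phi'^2=\int\left(\tfrac14f''+qf\right)\phi^4.\tag{9}$$
The derivative of $x\phi'^4-\phi\phi'^3+2xq\phi^2\phi'^2+xq^2\phi^4$ is $(5\Omega-9x^2)\phi^2\phi'^2+(xq^2)'\phi^4$. Integrating it and using (9), we find $3\mu_4=4\Omega\mu_2-\Omega^2+9/16$.

The ladder operators give
$$\phi_{n\pm2}=\frac{F\mp G}{\sqrt{(\Omega\pm1)(\Omega\pm3)}},\qquad F=(2x^2-\Omega)\phi,\quad G=\phi+2x\phi'.$$
Let $\alpha,\beta,\gamma$ be the integrals of $\phi^2F^2$, $\phi^2G^2$, $\phi^2FG$, divided by $I$. By (9) and the formula for $\mu_4$,
$$\alpha=\tfrac43\Omega\mu_2-\tfrac13\Omega^2+\tfrac34,\qquad \beta=\tfrac5{12}+\tfrac49\Omega(\Omega-\mu_2),\qquad \gamma=-\mu_2-\tfrac12\Omega .$$
In terms of $m=\alpha-\beta$, we have $2(\alpha+\beta)=\Omega^2+2+m$ and $16\Omega\gamma=3-15\Omega^2-9m$. With $\Delta=(\Omega^2-1)(\Omega^2-9)$, it follows that
$$V_0=\frac m{\sqrt\Delta},\qquad V_++V_-=\frac{2(\Omega^2+3)(\alpha+\beta)+16\Omega\gamma}{\Delta}=1+\frac{m(\Omega^2-6)}{\Delta}.$$
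Therefore
$$(V_++V_--1)^2-V_0^2=-V_0^2\,(2\Omega^2-27)/\Delta .\tag{10}$$

Since $\Omega\ge5$, it remains to check that $V_0\ne0$. Up to a positive factor, $V_0$ is the mean of the product of Hermite polynomials $H_n^2H_{n+2}H_{n-2}$ at $Z/2$, where $Z$ is a standard Gaussian variable. Now
$$H_k(Z/2)=\sum_j(-2)^j\binom k{2j}(2j-1)!!\,Z^{k-2j}\equiv Z^k\pmod 2,$$
and all moments of $Z$ are integers. So the mean is an integer with the parity of the $4n$-th moment $(4n-1)!!$, which is odd. This proves (I).

From now on $\sigma=+1$. Beyond the linear limit we need *an exact transformation* of problem (4). Put
$$\rho=u^2,\qquad h=u'/u,\qquad E=u'^2+q\rho+\tfrac12\rho^2,\qquad U=E/\rho.$$
The function $E$ is even, vanishes at infinity and satisfies $E'=-2x\rho$. Hence it is positive and decreases with $|x|$. Away from the nodes,
$$U=h^2+q+\tfrac12\rho,\qquad h'=-U-\tfrac12\rho,\qquad U'=-2x-2hU.\tag{11}$$
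As $h'<0$, $|u|$ has a single maximum on each nodal interval $I_0,\dots,I_n$. The monotonicity of $h$ and the formula $E=\int_x^\infty2x'\rho\,dx'$ also give $U=O(|x|)$, and hence $h=O(|x|)$, at infinity.

Let $S=\partial_x-h$ and $S^\dagger=-\partial_x-h$, so that $L_-=S^\dagger S$. Define
$$M_1=SS^\dagger=-\partial_x^2-q+2U,\qquad M_2=M_1+4U.$$
Then
$$SL_+S^\dagger=S^\dagger M_2S+4.\tag{12}$$
This extends to trapped, sign-changing modes the conjugate identity of Chang, Gustafson, Nakanishi and Tsai for free solitons [10] (see also [11]). To verify it, note that
$$SL_+S^\dagger-S^\dagger M_2S=(SS^\dagger)^2-(S^\dagger S)^2-2S\rho S^\dagger-4S^\dagger US.$$
With $d=-2h'=2U+\rho$, the terms on the right are
$$(SS^\dagger)^2-(S^\dagger S)^2=-2\partial_xd\,\partial_x-d''+2h^2d,$$
$$S\rho S^\dagger=-\partial_x\rho\,\partial_x-(\rho h)'+\rho h^2,\qquad S^\dagger US=-\partial_xU\partial_x+(Uh)'+Uh^2.$$
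All that survives is $(-2U'-4hU)'$, which equals $4$ by (11).

A first consequence is that
$$\langle L_+v,v\rangle>0\quad\text{if } 0\ne v\in X\text{ and }\int_{I_j}uv=0\text{ for all }j.\tag{13}$$
Indeed, take first $v\in C_c^\infty$ obeying the constraints. The functions $f=-u^{-1}\int_{-\infty}^xuv$ and $p=Sf$ are smooth, have compact support and vanish at the nodes, and $v=S^\dagger f$. The products $fL_+v$, $fM_2p$ and $pS^\dagger p$ are smooth across the nodes, so integration by parts in (12) gives
$$\langle L_+v,v\rangle=\int\left[(S^\dagger p)^2+4Up^2+4f^2\right]\ge4\int f^2.$$
Density and Fatou's lemma extend this inequality to all admissible $v$.

We now obtain a criterion of the Krein-counting type [12]: *a mode of order $n$ that has anomalous solutions at $n$ distinct frequencies is stable.*

To prove it, note that by (4) these solutions can be normalised so that $\langle v_k,w_l\rangle=-\delta_{kl}$, and that $v_k\perp u$. Write
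$$a=\sum\alpha_kv_k+a_\perp,\qquad b=\sum\beta_kw_k+b_\perp,$$
with $a_\perp\perp u,w_k$ and $b_\perp\perp v_k$ for all $k$. The pairs $(\alpha_k,\beta_k)$ oscillate harmonically, and $\langle L_+a_\perp,a_\perp\rangle+\langle L_-b_\perp,b_\perp\rangle$ is conserved.

The first term is positive for $a_\perp\ne0$. Otherwise $a_\perp$ and the $v_k$ would span an $(n+1)$-dimensional subspace of $u^\perp$ on which $L_+\le0$, contradicting (13). By Sturm's theorem, $L_-$ has exactly $n$ negative eigenvalues, and its kernel is spanned by $u$. The $w_k$ exhaust its negative directions, so the second term is positive unless $b_\perp\propto u$. Both forms are compact perturbations of the squared norm of $X$. Their positivity therefore implies coercivity (modulo $u$ for the second), which proves the criterion.

We turn to *strong attraction*, $\Omega=-\kappa^2$ with $\kappa\to\infty$ and $n\geq1$ fixed, and first determine the shape of an arbitrary mode. Let $x_1<\dots<x_n$ be the nodes, and let $c_0<\dots<c_n$ be the maxima of $|u|$. Write $\rho(c_j)=2A_j^2$. By (11),
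$$A_j^2=\kappa^2+c_j^2+\frac{E(c_j)}{2A_j^2}.\tag{14}$$
Integrating $h'\le-\rho/2$ from $c_j$ gives $h^2\ge A_j^2-\rho/2$, and hence
$$|u|\le\sqrt2A_j\operatorname{sech}A_j(x-c_j)\quad\text{on }I_j.\tag{15}$$
On $I_n$ we have $|u|''\ge-2A_n^2|u|$. Thus $|u|\ge\sqrt2A_n\cos\sqrt2A_n(x-c_n)$ for a quarter period to the right of $c_n$. Since $c_n=-c_0>0$, on $[c_0,c_n]$ we obtain
$$E\ge E(c_n)\ge2\int_0^{\pi/2}y\cos^2y\,dy>\tfrac12 .$$

Let $\ell$ be the distance from a maximum to an adjacent node, and recall that $u'^2=E+(\kappa^2+x^2)u^2-u^4/2$. Fix a small $\tau>0$. By (15), the part of this segment where $|u|\ge\tau\kappa$ has length $O(1/\kappa)$. On the rest, $u'^2\ge\frac12+(1-\tau^2/2)\kappa^2u^2$. Integrating $du/|u'|$ and then letting $\tau\to0$, we get $\ell\le[2+o(1)]\kappa^{-1}\ln\kappa$. In particular $c_j=O(\kappa^{-1}\ln\kappa)$.

Next, (15) gives $E\le C\sum_j(A_j|c_j|+1)$. Applying (14) to the largest $A_j$, we find $A_j^2=\kappa^2+o(1)$ for all $j$, and so $E=O(\ln\kappa)$. Then $u'^2\le C\ln\kappa+(\kappa^2+1)u^2$ on $[c_0,c_n]$, which gives the matching lower bound on $\ell$. By symmetry, $c_j=[4j-2n+o(1)]\kappa^{-1}\ln\kappa$.

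By continuous dependence on initial data, each rescaled hump tends to $\pm u_s$, where $u_s=\sqrt2\operatorname{sech}x$. The convergence is dominated because of (15). Integrating $E'=-2x\rho$ over the humps to the right of $x_j$, we arrive at
$$u'(x_j)^2=E(x_j)=[16j(n+1-j)+o(1)]\ln\kappa.\tag{16}$$

For the rest of the proof of (II), we measure $x$, $u$ and $\omega$ in units of $1/\kappa$, $\kappa$ and $\kappa^2$. Put
$$\delta^2=8\kappa^{-4}\ln\kappa,\qquad\omega=\delta\nu,\qquad\|f\|^2=\int\left[f'^2+(1+\kappa^{-4}x^2)f^2\right].$$
The distances between the points $c_j,x_j$ now tend to infinity, and $u'(x_j)^2=2\delta^2[j(n+1-j)+o(1)]$. Also $L_+u'=-2\kappa^{-4}xu$ is $O(\delta^2)$ in $L^2$. We denote by $Q_\pm$ the forms of $L_\pm$, evaluated interval by interval for functions with jumps at the nodes.

To describe displacements $\xi_j$ and phases $\theta_j$ of the humps, we take
$$v_\xi=\sum_{j=0}^n\xi_ju'1_{I_j}+r_\xi,\qquad w_\theta=\sum_{j=0}^n\theta_ju1_{I_j},$$
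$$r_\xi=-\sum_{j=1}^n(\xi_j-\xi_{j-1})u'(x_j)\,e_0(x-x_j),\qquad e_0(x)=\tfrac12\operatorname{sgn}(x)e^{-|x|}.$$
The term $r_\xi$ removes the jumps, so $v_\xi,w_\theta\in X$. Define $T(\xi)=\sum_{j=1}^n j(n+1-j)(\xi_j-\xi_{j-1})^2$. For $f\in X$ and bounded $\xi,\theta$,
$$\begin{gathered}Q_-(w_\theta,f)=-\sum_j(\theta_j-\theta_{j-1})u'(x_j)f(x_j),\qquad Q_-(w_\theta,w_\theta)=0,\\ Q_+(v_\xi,f)=o(\delta)\|f\|,\qquad Q_+(v_\xi,v_\xi)=\delta^2T(\xi)+o(\delta^2),\qquad\langle v_\xi,w_\theta\rangle=o(\delta).\end{gathered}\tag{17}$$

The first line is an integration by parts. For the second, $u''$ vanishes at the nodes, so $Q_+(u'1_{I_j},f)=-2\kappa^{-4}\int_{I_j}xuf$, even if $f$ has jumps there. This is $O(\delta^2)\|f\|$ in general, and it is $O(\kappa^{-4})=o(\delta^2)$ for $f=u'$. Since $e_0''=e_0$ off the origin and $e_0'$ has no jump, $Q_+(r_\xi,f)=\int(\kappa^{-4}x^2-3\rho)r_\xi f=o(\delta)\|f\|$ for $f\in X$. Finally, $\int(e_0'^2+e_0^2)=\frac12$ and $\int_{I_j}uu'=0$ give the last two relations.

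Let $X_+\subset X$ consist of the functions orthogonal to all $u'1_{I_j}$, and $X_-$ of those orthogonal to all $u1_{I_j}$. For large $\kappa$ these spaces complement the $v_\xi$ and the $w_\theta$, respectively. The problem $Q_\pm(f,\cdot)=F$ on $X_\pm$ is uniquely solvable, with $\|f\|\le C\|F\|$ uniformly in $\kappa$.

To see this, take a bounded sequence of solutions with $F\to0$. A weak limit of its translates about $c_j$ lies in the kernel of the corresponding free-soliton operator $L^s_\pm$, and is orthogonal to that kernel (spanned by $u_s'$ or by $u_s$). So the limit is zero. By (15), $\int\rho f^2\to0$, and then $\|f\|^2=F(f)+o(1)\to0$. This proves the bound, and the Fredholm alternative gives existence.

The same passage to the limit evaluates $F(f)$ for sources localised at the humps and nodes, each site contributing separately. At a node the limiting operator is $1-\partial_x^2$, so a unit point source contributes $\frac12$. At a hump we use $L^s_+(u_s+xu_s')=-2u_s$, $L^s_-(xu_s)=-2u_s'$ and $\int u_s^2=4$, which give
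$$\langle u_s,(L^s_+)^{-1}u_s\rangle=-1,\qquad\langle u_s',(L^s_-)^{-1}u_s'\rangle=1.$$

The solutions of (4) are the stationary points of $Q_+(v,v)+Q_-(w,w)-2\delta\nu\langle v,w\rangle$. Eliminating the components in $X_+\times X_-$ leaves a quadratic form $W_\nu(\xi,\theta)$, analytic for bounded complex $\nu$ and real for real $\nu$. The sources in this elimination are
$$F_+=-\delta\nu\langle w_\theta,\cdot\rangle+o(\delta),\qquad F_-=Q_-(w_\theta,\cdot)-\delta\nu\langle v_\xi,\cdot\rangle .$$
Up to $o(\delta^2)$, they contribute $\delta^2\nu^2|\theta|^2$ and $-\delta^2[T(\theta)+\nu^2|\xi|^2]$ to $W_\nu$. The coupling between $X_+$ and $X_-$ contributes $O(\delta^3)$. Together with (17), this gives
$$\delta^{-2}W_\nu\to\left[T(\xi)-\nu^2|\xi|^2\right]-\left[T(\theta)-\nu^2|\theta|^2\right],\tag{18}$$
locally uniformly in $\nu$.

Displacements and phases thus have equal limiting frequencies and opposite energies. Such a resonance could cause an instability, but here *parity forbids the coupling*. The matrix of $T$ acts as
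$$\theta_j\mapsto j(n+1-j)(\theta_j-\theta_{j-1})-(j+1)(n-j)(\theta_{j+1}-\theta_j).$$
It sends $j^k$ to $k(k+1)j^k$ plus lower powers. Its eigenvalues are therefore $k(k+1)$, $k=0,\dots,n$. Its eigenvectors are the discrete orthogonal polynomials, of parity $(-1)^k$ under $j\to n-j$. Since $u$ and $u'$ have opposite parities, the functions $v_\xi$ and $w_\theta$ built on the same eigenvector have opposite parities in $x$.

The reduction commutes with $x\to-x$, so $W_\nu$ splits exactly into two blocks. In the block containing the $k$-th phase vector, $k\ge1$, the limiting determinant has a simple zero at $\nu_k=\sqrt{k(k+1)}$. By Hurwitz's theorem the exact determinant has a single zero near $\nu_k$, and it is real by conjugation symmetry. On the corresponding solution, $\partial_\nu W_\nu=-2\delta\langle v,w\rangle$, while (18) gives $\delta^{-2}\partial_\nu W_\nu\to2\nu_k|\theta|^2>0$. We have found anomalous solutions at $n$ distinct frequencies, which in the original units satisfy (6). The criterion now proves (II).

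Finally, we treat *the first-order mode at arbitrary amplitude*. There is no small parameter, and we locate the anomalous solution by a maximum principle. We work on $x>0$, where $u>0$. Testing (2) against $\phi_1$ shows that $\Omega<3$.

We first estimate the profile. Let $E_0=E(0)=u'(0)^2$, and let $\rho$ attain its maximum $\rho_m$ at $x_m$. Let $x_-(\rho)<x_m<x_+(\rho)$ be the two points at level $\rho$. On each side, $u'^2=\int_\rho^{\rho_m}(q+\rho)\,d\rho$. Since $q$ is smaller on the right, so is $|u'|$, and therefore $x_+-x_m\ge x_m-x_-$. Now
$$E_0=\int_0^{\rho_m}(x_+^2-x_-^2)\,d\rho,\qquad E(x_m)=\int_0^{\rho_m}(x_+^2-x_m^2)\,d\rho .$$
It follows that
$$E\ge\tfrac12E_0\ \text{ on }[0,x_m],\qquad E_0\ge4x_m\int_0^{x_m}\rho\,dx.\tag{19}$$

We bound the last two factors by writing $dx=du/u'$. For $\Omega<0$ we use $u'^2\le(\rho_m^2-u^4)/2$ and Euler's relation
$$\int_0^1\frac{dy}{\sqrt{1-y^4}}\int_0^1\frac{y^2\,dy}{\sqrt{1-y^4}}=\frac\pi4 .$$
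For $\Omega\ge0$ we use $u'^2\le(\Omega+\rho_m)(\rho_m-u^2)$, which gives $E_0\ge\frac12\pi^2\rho_m/(\Omega+\rho_m)$. Here $\Omega+\rho_m\ge3$, because $-\partial_x^2+x^2\ge3$ on odd functions. The results are
$$E_0\ge2\pi\quad(\Omega<0),\qquad E_0\ge\tfrac12\pi^2(1-\Omega/3)\quad(\Omega\ge0).\tag{20}$$

Let $z=x^2$, and let a dot denote $d/dz$. Define
$$f=u/x,\qquad s=xh=1-z\eta,\qquad P=zU=E/f^2.$$
These functions, including $\eta$, are analytic in $z$, with $f^2(0)=E_0$, $P(0)=1$ and $\eta(0)=\Omega/3$. Equations (2) and (11) become
$$\dot f=-\tfrac12\eta f,\quad\dot E=-zf^2,\quad\dot P=P\eta-z,\quad P=s^2+z(\Omega-z)+\tfrac12z^2f^2,\tag{21}$$
$$2z\dot\eta+3\eta-z\eta^2=\Omega+z(f^2-1).\tag{22}$$
Eliminating $f$ from (22), or differentiating it, gives respectively
$$2z\dot\eta=2(P-1)/z+\eta-z\eta^2+z-\Omega,\tag{23}$$
$$2z\ddot\eta+(3+2s)\dot\eta=sf^2-1+\eta^2.\tag{24}$$
Moreover, the $z$-derivative of $E-4s$ is $2\Theta$, where $\Theta=(P-1)/z+\eta$.

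Our barrier is the Gaussian $g_*=e^{-\beta z/2}$, with $\beta=0$ for $\Omega\ge0$ and $\beta=\frac13$ for $\Omega<0$. Put $m=(1-\beta^2)z+\beta-\Omega$. The function $p_*=M_1g_*=(2U+m)g_*$ is positive. This is clear for $\Omega<0$, and for $\beta=0$ we have $2U+m=U+h^2+\rho/2$.

From (11), $U''=6U^2-4qU-E+4s-2$. Hence $M_2p_*=\Lambda g_*$, where
$$\Lambda=m^2+4\beta(1-\beta^2)z+2+2\beta^2+8\beta\dot P-8\beta^2P+2(E-4s).\tag{25}$$
The key estimate is
$$\Lambda(z)\ge\lambda_*:=\Lambda(0)=\Omega^2+\tfrac23\beta\Omega-5\beta^2-6+2E_0>0.\tag{26}$$
The positivity of $\lambda_*$ follows from (20). In proving $\Lambda\ge\lambda_*$ we use the following fact, obtained with an integrating factor: if $d$ and $a$ are smooth on $z\geq 0$, $a(0)>0$, and $2z\dot d+ad>0$ on $(0,z_0)$, then $d>0$ on $(0,z_0]$.

Suppose first that $\Omega\ge0$, and put $\eta_0=\Omega/3$. By (21) and (25),
$$N:=\tfrac12z\dot\Lambda=z(z-\Omega)+2(P-s)=P-1+(1-s)^2+\tfrac12z^2f^2 .$$
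Thus $N>0$ whenever $s\le0$ or $P\ge1$. In particular, only $x<x_m$ needs attention.

Consider the initial part of this range, on which $f^2>E_0/2$. By (20), $f^2>1-\eta_0^2$ there. For $d=\eta-\eta_0$, equation (22) reads
$$2z\dot d+[3-z(\eta+\eta_0)]d=z(f^2-1+\eta_0^2)>0,$$
so $\eta>\eta_0$. Hence $f$ decreases, $P\ge\frac12$ by (19), and $\dot P\ge\eta_0/2-z$. Integrating, we obtain $N\ge2z(\eta-\eta_0)>0$.

If $f^2$ reaches $E_0/2$ before $x_m$, then from that point on $P\ge1$ by (19), and so $N>0$, as long as $\eta\ge0$. But $\eta$ cannot return to zero, since there (23) would give $2z^2\dot\eta=N>0$. Thus $\Lambda$ increases, and (26) holds.

Suppose next that $\Omega=-3K<0$. By (25), the function $D=\frac98(\Lambda-\lambda_*)$ is
$$D=\tfrac89z^2-z+1+P(3\eta-1)+B,\qquad B=3K+\int_0^z\left(6K+\tfrac92\Theta\right)dz.\tag{27}$$
Let $z_1$ be the first zero of $\eta$, which exists because $s$ vanishes at $x_m$. We prove $D\ge0$ on three successive intervals.

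(a) *The interval $[0,z_1]$.* Here $s\ge1$ and $f^2\ge E_0>6$. From (19) and $\dot E=-zf^2$ we get $z_1\le1$. For $d=\dot\eta-1$, equation (24) gives $2z\dot d+(3+2s)d=s(f^2-2)-4+\eta^2>0$. Hence $\dot\eta>1$, $\eta\ge z-K$ and $z_1\le K$. The identity
$$\frac d{dz}(Ps)=-z(P\eta^2+s+P\dot\eta)\tag{28}$$
shows that $P\le1/s\le1$. Therefore $\dot P\ge\eta-z\ge-K$, so that $\Theta\ge z-2K$ and $B\ge3K(1-z)+\frac94z^2$. Writing $\tau=-\eta$, and using $K\ge z+\tau$ and $z\le1$, we obtain
$$D\ge\tfrac5{36}z^2+z\left[2-3\tau+\frac{\tau(1+3\tau)}{1+z\tau}\right]\ge\frac{2z}{1+\tau}\geq0.$$
We also note that $B(z_1)\ge3z_1-\frac34z_1^2\ge2z_1$.

Beyond $z_1$, put $y=z-z_1$. As long as $\eta\ge0$ we have $\dot P\ge-z\ge-K-y$, so $P\ge1-Kz-y^2/2$. Together with $P>0$, this gives
$$\frac{P-1}z\ge-K-\min\left(\frac y2,\frac1z\right),\qquad\dot B\ge\frac92\left[\eta-\min\left(\frac y2,\frac1z\right)\right].\tag{29}$$

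(b) *The interval on which $\eta$ rises from $0$ to $\frac13$.* We claim that $\dot\eta>\frac12$ until $\eta$ reaches $\frac13$. At a first point with $\dot\eta=\frac12$ we would have $y\le\frac23$ and $\int_{z_1}^z\eta\,dz\le\eta^2\le\frac19$. So $f^2\ge\frac89E_0>\frac{16}3$ on $[0,z]$. As $z\le\frac53$, we have $s>0$, and (19) gives $z^2\le\frac98$, whence $s>\frac58$. Then (24) yields $2z\ddot\eta\ge s(f^2-1)-\frac52>0$, a contradiction.

On this interval, then, $\eta\ge y/2$. By (29), $B\ge2z_1$, and by (28), $P\le1/s$. Hence $1+P(3\eta-1)\ge\eta(3-z)/s\ge y(3-z)/2$, and
$$D\ge\tfrac7{18}z^2+z_1+\tfrac12y>0.$$

(c) *The remaining half-line.* Here $\eta>\frac13$. Indeed, at a first return to $\frac13$, (23) and (29) would give
$$2z\dot\eta\ge\tfrac13+\tfrac89z-\min(z,2/z)>0.$$
By (29), $\dot B\ge0$ for $y\le\frac23$, and everywhere $\dot B\ge\frac92(\frac13-2^{-1/2})>-\frac{17}{10}$. Therefore
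$$D\ge\tfrac89z^2-z+1-\tfrac{17}{10}\max\left(z-\tfrac23,0\right)>0,$$
since both quadratics have negative discriminant. This completes the proof of (26).

The barrier yields *a comparison principle*. Let $0\le\lambda\le\lambda_*$. Let $G$ be analytic on $[0,\infty)$ with $G(0)\ge0$, and put $\Pi=M_1G$. *If $M_2\Pi\ge\lambda G$ for $x>0$, and $G/g_*$ and $\Pi/p_*$ have nonnegative limits at infinity, then $G\ge0$ and $\Pi\ge0$.*

Indeed, $U\sim x^{-2}$ at the origin, so both ratios tend to $G(0)$ there. If the smaller of their infima were $-A<0$, it would be attained at an interior point. The nonnegative functions $G+Ag_*$ and $\Pi+Ap_*$ are supersolutions for $M_1$ and $M_2$, respectively, and one of them would have an interior zero. By the strong maximum principle it would vanish identically, although it is positive near the origin.

We also need *a sign rule at the node*. Let $\Pi\ge0$, $\Pi\not\equiv0$, be analytic apart from at most a simple pole at $0$. *If $M_2\Pi\ge0$ and $M_2\Pi=O(x)$, then $\Pi$ begins with a positive multiple of $x^3$.* Indeed, $M_2$ turns a leading power $x^k$ into $[6-k(k-1)]x^{k-2}$. The order condition excludes $-1\le k\le2$, and the sign condition excludes $k\ge4$.

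We can now construct the anomalous solution. For $\omega\ge2$, the solutions of (4) that decay at $+\infty$ form a two-dimensional space depending analytically on $\omega$. For such a solution put
$$Y=\int_x^\infty(x'-x)\,uv\,dx',\qquad g=Y/u,\qquad p=M_1g,\qquad\lambda=\omega^2-4.$$
Then $v=(S^\dagger)^2g$ and $p=-v+2hY'/u$. Since $u$ eventually decreases, $g$ and $p$ decay faster than $g_*$.

The kernel of $S^\dagger$ is spanned by the growing function $1/u$. So the second equation in (4) integrates to $Sw=\omega S^\dagger g$. Applying $S$ to the first equation and using (12), we obtain in the same way
$$M_1g=p,\qquad M_2p=\lambda g.\tag{30}$$
Green's formula on the half-line, applied with $L_+u'=-2xu$ and $L_-(xu)=-2u'$, gives
$$\lambda Y(0)=-2u'(0)v'(0).\tag{31}$$

Impose $Y(0)=0$. Then $v'(0)=0$, $g$ is analytic at the origin, and $w(0)=\omega g(0)$. If also $g(0)=0$ and $0\le\lambda\le\lambda_*$, comparison applied to $\pm g$ shows that the solution is zero. Hence for each $\lambda\in[0,\lambda_*]$ there is a unique solution $(g_\lambda,p_\lambda)$ with $Y(0)=0$ and $g_\lambda(0)=1$. It is analytic in $\lambda$, and $g_\lambda\ge0$.

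Let $\chi(\lambda)$ be the coefficient of $x^3$ in the Laurent series of $p_\lambda$. By (4), the odd part of $v$ begins with $-\omega w'(0)x^3/6$, so that of $g_\lambda$ begins with $-\omega w'(0)x^5/180$. Thus
$$\chi=\omega w'(0)/10,\tag{32}$$
and a zero of $\chi$ gives an even solution of (4) on the whole line. Three comparisons locate this zero.

First, take $G=g_*-g_{\lambda_*}$. Then $M_2\Pi-\lambda_*G=(\Lambda-\lambda_*)g_*$ is nonnegative and, like $G$, vanishes at the origin. The function $\Pi=p_*-p_{\lambda_*}$ is nonzero, since $p_{\lambda_*}/p_*\to0$ at infinity. As $p_*$ is even, comparison and the sign rule give $\chi(\lambda_*)<0$.

Second, consider the even function $\hat p=2(xu+Uu')/u'(0)$. From (11) and the formula for $U''$,
$$M_2(xu)=-2u'+(6U+\rho)xu,\qquad M_2(Uu')=2u'-(6U+2\rho)xu.$$
So $\Pi=p_0-\hat p$ satisfies $M_2\Pi=2xu^3/u'(0)>0$. Both $p_0$ and $\hat p$ begin with $2/x^2$, and $\Pi/p_*\to0$ at both ends. Since $M_2p_*>0$, the same maximum-principle argument, applied to $\Pi$ alone, gives $\Pi\ge0$. The sign rule then gives $\chi(0)>0$.

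Third, let $\lambda_1<\lambda_2$ have midpoint $\bar\lambda$. Comparison gives $g_{\lambda_2}\ge g_{\lambda_1}$. For $G=\frac12(g_{\lambda_1}+g_{\lambda_2})-g_{\bar\lambda}$ we then have
$$M_2\Pi-\bar\lambda G=\tfrac14(\lambda_2-\lambda_1)(g_{\lambda_2}-g_{\lambda_1})\ge0,$$
and this vanishes at the origin. Hence $2\chi(\bar\lambda)\le\chi(\lambda_1)+\chi(\lambda_2)$, so $\chi$ is convex.

It follows that $\chi$ has exactly one zero in $(0,\lambda_*)$, and that its derivative there is negative. At this zero, we differentiate (4) in $\omega$ and apply Green's formula. Using (32) and $w(0)=\omega$, we find
$$2\int_0^\infty vw\,dx=w(0)\,\partial_\omega w'(0)=10\,\frac{d\chi}{d\omega}<0.$$
The solution is anomalous, so the mode is stable by the criterion. The bound (7) follows from $0<\omega^2-4<\lambda_*$ and (26). This proves (III).

The parabolic shape of the trap enters this argument through the constant $4$ in (12), the square of the centre-of-mass frequency. Some such restriction is to be expected, because the computations of [4] show that even a weak quartic term opens an instability window on the attractive first-order branch.

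Our results concern the linearised dynamics only. For $n\ge2$ we have not determined the thresholds $\Omega_n^*$, nor shown that stability changes only once along a branch. The published numerical thresholds are $\Omega\approx3.83$ for $n=2$ and $\Omega\approx-2.10$ for $n=3$ [4].

In conclusion, the two-hump mode is the only excited mode of the attractive macroscopic oscillator that is stable at all amplitudes. Every higher mode is unstable near the linear limit, through the resonance of the levels $n\pm2$, and is stable once it has become a well-separated soliton train.

---

[1] K. E. Strecker, G. B. Partridge, A. G. Truscott, and R. G. Hulet, Nature **417**, 150 (2002).

[2] Yu. S. Kivshar, T. J. Alexander, and S. K. Turitsyn, Phys. Lett. A **278**, 225 (2001); arXiv:cond-mat/9907475.

[3] D. E. Pelinovsky and P. G. Kevrekidis, *Periodic oscillations of dark solitons in parabolic potentials*, arXiv:0705.1016.

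[4] D. A. Zezyulin, G. L. Alfimov, V. V. Konotop, and V. M. Pérez-García, Phys. Rev. A **78**, 013606 (2008); arXiv:0804.4592.

[5] G. L. Alfimov and D. A. Zezyulin, Nonlinearity **20**, 2075 (2007); arXiv:nlin/0703006.

[6] G. L. Alfimov, L. A. Gegel, M. E. Lebedev, B. A. Malomed, and D. A. Zezyulin, arXiv:1802.05181, Sec. 4.1.1.

[7] V. S. Gerdjikov, B. B. Baizakov, and M. Salerno, *On modelling adiabatic N-soliton interactions in external potentials*, arXiv:cond-mat/0409741.

[8] L. Bengel and B. de Rijk, *Multiple front and pulse solutions in spatially periodic systems*, arXiv:2502.02467.

[9] M. Kunze, T. Küpper, V. K. Mezentsev, E. G. Shapiro, and S. Turitsyn, Physica D **128**, 273 (1999).

[10] S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007); arXiv:math/0611483, Sec. 3.4.

[11] Y. Martel, Probab. Math. Phys. **3**, 839 (2022); G. Rialland, arXiv:2310.01019.

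[12] T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D **195**, 263 (2004).
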